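\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathbb H}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\DD}{\mathscr D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sW}{\mathsf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\newcommand{\ini}{\mathrm{in}}
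\newcommand{\ns}{\mathrm{NS}}
\newcommand{\disp}{\mathrm{disp}}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\Inc}{\mathrm{inc}}
\newcommand{\Bou}{\mathrm{Bou}}
\newcommand{\Wave}{\mathrm{wave}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1: #2.}}
\newcommand{\ttl}[1]{\textit{\textbf{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{hypL}{\textsc{Linear assumptions}}
\newtheorem*{hypQ}{\textsc{Quadratic assumptions}}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Hydrodynamic limits without spectral analysis]{Hydrodynamic limits for
conservative kinetic equations with a spectral gap: a short proof without
spectral analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

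\begin{document}

\begin{abstract}
Gervais and Lods proved that the solutions of a large class of kinetic
equations converge strongly to those of the incompressible
Navier-Stokes-Fourier system, for large and ill-prepared data and for as long
as the fluid solution exists. We give a short proof of their theorem which
uses no perturbation theory for the linearized operator. At each frequency,
one finite rank corrector yields both the uniform estimate and the fluid
limit of the linear equation with a source. The nonlinear solution is then
obtained by a contraction around the solution of this linear equation. The
argument also removes the low frequency assumption on the data in dimension
two and the size condition in the uniqueness statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{From the kinetic equation to the Navier-Stokes-Fourier system}
Let $d\ge2$. We study the limit $\eps\to0$ in the equation
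\begin{equation}\label{eq:kin}
\partial_tf^\eps+\frac1\eps\,v\cdot\nabla_xf^\eps
=\frac1{\eps^2}\LL f^\eps+\frac1\eps\QQ(f^\eps,f^\eps),
\qquad f^\eps(0)=f_\ini,
\end{equation}
posed for $(x,v)\in\R^d\times\R^d$. The linear operator $\LL$ and the bilinear
operator $\QQ$ act on $v$ only. They are isotropic and conserve mass, momentum
and energy. The main examples are the Boltzmann and Landau equations near a
Maxwellian, in the range of potentials where $\LL$ has a spectral gap. The
limit is governed by the Navier-Stokes-Fourier system
\begin{equation}\label{eq:NSF}
\begin{cases}
\partial_tu-\kappa_\Inc\Delta_xu+\vartheta_\Inc\,u\cdot\nabla_xu=\nabla_xp,
&\nabla_x\cdot u=0,\\
\partial_t\theta-\kappa_\Bou\Delta_x\theta+\vartheta_\Bou\,u\cdot\nabla_x\theta=0,
&\nabla_x(\varrho+\theta)=0 .
\end{cases}
\end{equation}
Gervais and Lods \cite{GL} justified this limit under structural assumptions
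on $\LL$ and $\QQ$ alone. Their Hydrodynamic limit theorem (Theorem 1.10 in
the arXiv version) is the result we prove again here.

\subsection{Literature review}
The formal derivation of \eqref{eq:NSF} for a general collision operator is in
\cite{BGL}. For weak solutions of the Boltzmann equation we refer to
\cite{GSR}. Strong solutions have been treated in three ways.

Truncated expansions \cite{DEL,Guo} give precise results for smooth and
prepared data. Energy estimates combined with compactness \cite{JXZ,CHH}
allow ill-prepared data, but the data are small and the convergence holds in a
weaker topology than that of the data.

The third approach starts from the description of the spectrum of
$\LL-iv\cdot\xi$ by Ellis and Pinsky \cite{EP}. It gave strong convergence for
small data in \cite{BU}. Gallagher and Tristani \cite{GT} reached large data
by solving the kinetic equation around the fluid solution, and \cite{G} and
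\cite{GL} extended their method. The proof in \cite{GL} first expands the
small eigenvalues and their projectors. It then splits the semigroup
accordingly and solves a coupled system for three unknowns in three different
spaces. The later works \cite{CGT,JWZ}, on well-prepared data of low
regularity, also rest on the spectral decomposition. A recent extension by
Gervais to non-bilinear operators is known to us only through the account given
in \cite{CHH}.

\subsection{Objectives of the paper}
Our aim is a complete proof which is as short as possible. It rests on two
observations.
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item At a fixed frequency, one algebraic identity for a finite rank operator
$\sJ$ gives the hypocoercive estimate and also a closed system of ordinary
differential equations for the fluid modes. This replaces the spectral theory.
\item The solution of the \emph{linear} kinetic equation, with the collision
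term frozen at the fluid solution, is already a good approximate solution. Its
residual tends to zero by dominated convergence, so that a single contraction
concludes.
\end{enumerate}

The ingredients have well-known origins. Testing against $\LL^{-1}(v\psi)$,
with $\psi\in\operatorname{Ker}\LL$, is the moment method of \cite{BGL}. The
cross term in Proposition \ref{prop:mode} is a compensating function in the
sense of \cite{SK,K}; see \cite{D,DMS,BDMMS} for related forms of
hypocoercivity and \cite{Guo,B} for estimates uniform in $\eps$. The
averaging of the diffusion matrix along the acoustic flow, and its link with
the Kawashima condition, can be found in \cite{JL}. The use of dispersion for
acoustic waves goes back to \cite{U}. The time weight in the contraction is
taken from \cite{GT,G,GL}, and the $L^4$ norm in time from the theory of the
Navier-Stokes equations \cite[Chapter 5]{BCD}. What we believe to be new is the
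way they are combined in \textbf{(I)} and \textbf{(II)}. No result of the papers
above is used in the proof, apart from textbook facts on Sobolev spaces.

\subsection{Notations}
Given a weight $\mu=\mu(v)$, we write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for
the inner product and the norm of $H=L^2(\mu^{-1}\dd v)$. The data and the
operators are real. Spaces are complexified when we use the Fourier transform
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,\dd x$, and inner products are linear in
the first argument. For $\xi\neq0$ we always set
\[
k=|\xi|,\qquad \omega=\xi/k,\qquad \la k\ra=(1+k^2)^{1/2}.
\]
For a Hilbert space $Y$, the norms of $\Hs^s_x(Y)$ and $\dot\Hs^s_x(Y)$ are
those of $\la k\ra^s\widehat f$ and $k^s\widehat f$ in $L^2_\xi(Y)$. The Leray
projector is $\mathbb P$, and $(\mathbf e_j)$ is the canonical basis of $\R^d$.
Constants hidden in $\lesssim$ never depend on $\eps\in(0,1]$, on $\xi$ or on
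time.

\subsection{Assumptions}
We keep the assumptions of \cite{GL}, where they are discussed for the Boltzmann
and Landau operators. Let
\[
\DD=\{f\in\dom\LL\;:\;|v|f\in H\}.
\]

\begin{hypL}\leavevmode
\begin{enumerate}[label=\textnormal{\textbf{(L\arabic*)}}]
\item\label{L1} $\LL$ is self-adjoint in $H$ and commutes with
$f\mapsto f(\Theta\,\cdot)$ for every $\Theta\in O(d)$.
\item\label{L2} $\mu$ is a radial probability density, and the numbers
$E=\int|v|^2\mu$ and $K=E^{-2}\int|v|^4\mu>1$ are finite.
\item\label{L3} The kernel of $\LL$ is
$N=\operatorname{Span}\{\mu,v_1\mu,\dots,v_d\mu,|v|^2\mu\}$. There are a
constant $\lambda>0$ and a Hilbert space $H^\bullet$, with
$\dom\LL\subset H^\bullet\subset H$ and $\|\cdot\|\le\|\cdot\|_\bullet$, such
that $\la\LL f,f\ra\le-\lambda\|f\|_\bullet^2$ for $f\in\dom\LL\cap N^\perp$.
\item\label{L4} There are Hilbert spaces $H_2\subset H_1\subset H_0=H$, with
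dense and continuous embeddings, and a splitting $\LL=\cA+\cB$, such that $\cA$
and the multiplication by $v$ are bounded from $H_j$ to $H_{j+1}$ and from
$H_{j+1}$ to $H_j$ respectively. Let $\cB_0=\cB$, and let $\cB_\xi$ be the
closure of $\cB-iv\cdot\xi$ on $\DD$. For some $\lambda_\cB\ge\lambda$ and all
$\re z>-\lambda_\cB$, the resolvent $(z-\cB_\xi)^{-1}$ exists and has norm
$\lesssim(\re z+\lambda_\cB)^{-1}$ on each $H_j$.
\end{enumerate}
\end{hypL}

Let $H^\circ\supset H$ be the dual of $H^\bullet$, with norm $\|\cdot\|_\circ$.
The orthogonal projection $\sP$ onto $N$ extends to $H^\circ$ because
$N\subset H^\bullet$. We set
\[
f^\perp=f-\sP f,\qquad \sR=(-\LL)^{-1}(1-\sP).
\]
By \ref{L3}, $\sR$ is bounded and self-adjoint on $H$. It vanishes on $N$ and is
positive on $N^\perp$.

\begin{hypQ}
For $f,g\in H^\bullet$:
\begin{enumerate}[label=\textnormal{\textbf{(B\arabic*)}}]
\item\label{B1} $\sP\QQ(f,g)=0$;
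\item\label{B2} $\QQ(f(\Theta\,\cdot),g(\Theta\,\cdot))=\QQ(f,g)(\Theta\,\cdot)$
for every $\Theta\in O(d)$;
\item\label{B3}
$\|\QQ(f,g)\|_\circ\lesssim\|f\|\,\|g\|_\bullet+\|f\|_\bullet\|g\|$.
\end{enumerate}
\end{hypQ}

\subsection{Main result}
The thermal mode, the acoustic modes and the speed of sound are
\[
\chi=\frac1{K-1}\Big(\frac{|v|^2}E-K\Big)\mu,\qquad
\psi_\pm(\omega)=\frac1{\sqrt{2K}}
\Big(\frac{|v|^2}E\pm\sqrt{\frac{dK}E}\,v\cdot\omega\Big)\mu,\qquad
c=\sqrt{\frac{KE}d}.
\]
For a nonzero $\psi\in N$ we have $v_1\psi\in H$ (Lemma \ref{lem:L4}), and we put
\[
\kappa[\psi]=\frac{\la\sR(v_1\psi),v_1\psi\ra}{\|\psi\|^2},\qquad
\vartheta[\psi]=
\frac{\la\QQ(v_1\mu,\psi)+\QQ(\psi,v_1\mu),\sR(v_1\psi)\ra}{\|\psi\|^2}.
\]
The transport coefficients are
\begin{equation}\label{eq:coef}
\begin{gathered}
\kappa_\Inc=\kappa[v_2\mu],\qquad\kappa_\Bou=\kappa[\chi],\qquad
\kappa_\Wave=\kappa[\psi_+(\mathbf e_1)],\\
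\vartheta_\Inc=\vartheta[v_2\mu],\qquad\vartheta_\Bou=\vartheta[\chi].
\end{gathered}
\end{equation}
We fix $s>d/2$ and write $\HH$, $\HH^\bullet$, $\HH^\circ$ for $\Hs^s_x(H)$,
$\Hs^s_x(H^\bullet)$, $\Hs^s_x(H^\circ)$. Solutions of \eqref{eq:kin} are mild
solutions, as in \cite{GL}; see Section \ref{sec:setting}.

\begin{theo}[\ttl{Hydrodynamic limit}]\label{thm:main}
Assume \ref{L1}--\ref{L4} and \ref{B1}--\ref{B3}. Let $f_\ini\in\HH$ and
$T\in(0,\infty]$. Let $(\varrho,u,\theta)\in\cC_b([0,T);\Hs^s_x)$, with
$\nabla_x(\varrho,u,\theta)\in L^2(0,T;\Hs^s_x)$, solve \eqref{eq:NSF} with the
initial data
\begin{equation}\label{eq:data}
u(0)=\frac dE\,\mathbb P\la f_\ini,v\mu\ra,\qquad
\theta(0)=\frac{\la f_\ini,\chi\ra}{\|\chi\|^2}.
\end{equation}
Since $\varrho=-\theta$, the associated distribution is
\[
f_\ns=\Big(\varrho+u\cdot v+\frac{\theta\,(|v|^2-E)}{E(K-1)}\Big)\mu
=u\cdot v\mu+\theta\chi .
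\]
There is $\eps_0>0$ such that the following holds for $0<\eps\le\eps_0$.

\smallskip\noindent\ttl{(1) Existence and uniqueness.}
Equation \eqref{eq:kin} has exactly one solution $f^\eps$ in
$\cC([0,T);\HH)\cap L^2_{\rm loc}([0,T);\HH^\bullet)$. It satisfies
\begin{equation}\label{eq:unif}
\sup_{0\le t<T}\|f^\eps(t)\|_\HH^2+\int_0^T
\big\||\nabla_x|^{1-\alpha}f^\eps\big\|^2_{\Hs^{s-1+\alpha}_x(H^\bullet)}\,\dd t
\lesssim1
\end{equation}
with $\alpha=0$. If $d=2$ and $f_\ini\in\dot\Hs^{-\alpha}_x(H)$ for some
$\alpha\in(0,1)$, then \eqref{eq:unif} also holds with this $\alpha$.

\smallskip\noindent\ttl{(2) Decomposition and convergence.}
We have $f^\eps=f_\ns+f^\eps_\disp+f^\eps_\kin+f^\eps_\err$, where
\[
\widehat f^\eps_\disp(t,\xi)=\sum_\pm e^{\mp ickt/\eps-\kappa_\Wave k^2t}\,
\la\widehat f_\ini(\xi),\psi_\pm(\omega)\ra\,\psi_\pm(\omega),\qquad
f^\eps_\kin(t)=e^{t\LL/\eps^2}f_\ini^\perp .
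\]
The four terms are bounded in $L^\infty(0,T;\HH)$ uniformly in $\eps$. For all
$t_*\in(0,T)$, $p\in(0,\infty)$ and $\sigma\in(0,\lambda)$,
\begin{gather}
\lim_{\eps\to0}\int_0^{t_*}\|f^\eps_\disp\|^p_{L^\infty_x(H)}\,\dd t=0,\qquad
\lim_{\eps\to0}\ \sup_{t_*\le t<T}\|f^\eps_\disp(t)\|_{L^\infty_x(H)}=0,
\label{eq:disp}\\
\sup_{0\le t<T}e^{2\sigma t/\eps^2}\|f^\eps_\kin(t)\|_\HH^2
+\frac1{\eps^2}\int_0^Te^{2\sigma t/\eps^2}\|f^\eps_\kin\|^2_{\HH^\bullet}\,\dd t
\lesssim1,\label{eq:layer}\\
\lim_{\eps\to0}\ \sup_{0\le t<T}\|f^\eps_\err(t)\|_\HH=0.\label{eq:err}
\end{gather}
\end{theo}

\begin{rem}
This contains the theorem of \cite{GL}. There, when $d=2$, the condition
$f_\ini\in\dot\Hs^{-\alpha}_x(H)$ with $0<\alpha<\frac12$ is required for all the
conclusions. Uniqueness is stated there among solutions bounded by $c_0/\eps$ in
$\HH$, a class to which $f^\eps$ belongs by \eqref{eq:unif}. We do not reprove the
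other results of \cite{GL}, namely the spectral theorem, the convergence rates for
smoother data and the extensions to larger velocity spaces.
\end{rem}

\begin{rem}
Some prefactors in \eqref{eq:coef} and \eqref{eq:data} differ from those printed in
the arXiv version of \cite{GL}, which we take to be misprints. For instance,
\eqref{eq:data} returns $\theta(0)=\theta_0$ when $f_\ini=\theta_0\chi$, as it must,
while the printed formula does not. All our constants are derived below.
\end{rem}

\subsection{Outline of the paper}
Section \ref{sec:setting} introduces the functional setting. Section
\ref{sec:mode} treats the linear equation at a fixed frequency, and Section
\ref{sec:phys} integrates the results in $\xi$. Section \ref{sec:bil} contains
the estimates on $\QQ$. Theorem \ref{thm:main} is proved in Section
\ref{sec:proof}.

\section{Description of the proof}\label{sec:setting}

\subsection{The functional setting}
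A single space is used. For $0<t\le T$ we set
\[
\Nt f\Nt_t^2=\sup_{0\le\tau<t}\|f(\tau)\|_\HH^2+\int_0^t
\Big(\frac1{\eps^2}\|f^\perp\|^2_{\HH^\bullet}
+\|\nabla_x\sP f\|^2_{\Hs^{s-1}_x(H)}\Big)\dd\tau ,
\]
and we let $\mathscr X$ be the Banach space of all $f\in\cC([0,T);\HH)$ with
$\Nt f\Nt_T<\infty$. The macroscopic part of $f$ is also measured, at each time, by
\[
[f]=\|\sP f\|_\HH^{1/2}\,\|\nabla_x\sP f\|_{\Hs^{s-1}_x(H)}^{1/2}.
\]
Clearly
\begin{equation}\label{eq:L4t}
[f]\le\|f\|_\HH,\qquad
\int_0^t[f]^4\,\dd\tau\le\sup_{\tau<t}\|f(\tau)\|_\HH^2\,\Nt\sP f\Nt_t^2
\le\Nt f\Nt_t^4 .
\end{equation}

\subsection{Reduction of the problem}
We call \emph{source} any $S\in L^2(0,T;\HH^\circ)$ with $\sP S=0$. We denote by
$\Phi^\eps[f_0,S]$ the solution, given by Duhamel's formula, of
\begin{equation}\label{eq:lin}
\partial_tf+\frac1\eps v\cdot\nabla_xf=\frac1{\eps^2}\LL f+\frac1\eps S,
\qquad f(0)=f_0 .
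\end{equation}
Its construction is part of Sections \ref{sec:mode} and \ref{sec:phys}. We write
$\Psi^\eps[S]=\Phi^\eps[0,S]$. A solution of \eqref{eq:kin} is a function such that
$f=\Phi^\eps[f_\ini,\QQ(f,f)]$ on $[0,t)$ for every $t<T$. We look for it in the form
\begin{equation}\label{eq:ansatz}
f^\eps=F^\eps+g^\eps,\qquad F^\eps=\Phi^\eps[f_\ini,S_\ns],\qquad
S_\ns=\QQ(f_\ns,f_\ns).
\end{equation}
The linear theory shows that $F^\eps$ has the decomposition stated in the theorem.
It will then remain to find a small solution of
\begin{equation}\label{eq:g}
g=\Psi^\eps\big[\QQ(F^\eps,F^\eps)-S_\ns\big]
+\Psi^\eps\big[\QQ(F^\eps,g)+\QQ(g,F^\eps)\big]+\Psi^\eps\big[\QQ(g,g)\big].
\end{equation}

\section{The linearized equation at a fixed frequency}\label{sec:mode}

\subsection{The semigroup}
We recall two standard facts \cite[Theorems II.3.15 and III.4.8]{EN}. If $G$ is
densely defined and dissipative, and $z-G$ has dense range for some $z>0$, then the
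closure of $G$ generates a contraction semigroup (Lumer-Phillips). If generators of
contraction semigroups converge pointwise on a common core to such a generator,
then the semigroups converge strongly, locally uniformly in time (Trotter-Kato).
Assumption \ref{L4} is used only in the next lemma.

\begin{lem}[\ttl{Moments and generation}]\label{lem:L4}
The spaces $N$ and $\sR(v_jN)$, $1\le j\le d$, are contained in $\DD$. The closure
$\LL_\xi$ of $\LL-iv\cdot\xi$ on $\DD$ generates a contraction semigroup on $H$, which
is strongly continuous in $\xi$, locally uniformly in time. Moreover $\LL_0=\LL$ and
\begin{equation}\label{eq:coer}
\re\la\LL_\xi f,f\ra\le-\lambda\|f^\perp\|_\bullet^2,\qquad f\in\dom\LL_\xi .
\end{equation}
\end{lem}

\begin{proof}
If $-\LL f=g$, then $f=(-\cB)^{-1}(\cA f+g)$. Used twice with $g=0$, this gives
$N\subset H_2$. For $\psi\in N$ we thus have $g=(v_j\psi)^\perp\in H_1$, and the same
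formula gives $\sR(v_j\psi)\in H_1$. This proves the inclusions.

The space $\DD$ is dense, since it contains $\cB^{-1}H_1$. On $\DD$, inequality
\eqref{eq:coer} follows from \ref{L3}, and
$z-\LL+iv\cdot\xi=(1-\cA(z-\cB_\xi)^{-1})(z-\cB_\xi)$ has dense range for large $z$.
So both facts above apply, and \eqref{eq:coer} passes to the closure. Finally, the
generator $\LL_0$ is a restriction of the generator $\LL$, hence equal to it.
\end{proof}

\subsection{The corrector}
Fix $\xi\ne0$, and let $\sV$ be the multiplication by $v\cdot\omega$. Let $\Pi_0$ and
$\Pi_{\pm1}$ be the orthogonal projections of $H$ onto
\[
N_0=\operatorname{Span}\{\chi,\ e\cdot v\mu\;:\;e\in\R^d,\ e\perp\omega\}
\qquad\text{and}\qquad N_{\pm1}=\operatorname{Span}\{\psi_\pm(\omega)\}.
\]
With indices running over $\{-1,0,1\}$, we define
\[
\sA=\sP\sV\sP,\qquad \sD=\sum_j\Pi_j\sV\sR\sV\Pi_j,\qquad
\sM=\sum_{j\ne l}\frac{\Pi_j\sV\sR\sV\Pi_l}{c\,(j-l)},\qquad
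\sJ=\sP\sV\sR+\sM .
\]
The adjoints of $\sP$ and $\sJ$ take values in the fixed finite-dimensional space
$N+\sum_j\sR(v_jN)\subset\DD\subset H^\bullet$. By duality, $\sP\sV$ and $\sJ\sV$ are
therefore bounded from $H$ to $N$, and $\sJ$ is bounded from $H^\circ$ to $N$, uniformly
in $\omega$.

\begin{lem}[\ttl{Algebraic identities}]\label{lem:alg}
We have $\sP=\Pi_{-1}+\Pi_0+\Pi_1$ and $\sA=c\,(\Pi_1-\Pi_{-1})$. The operator $\sD$
multiplies $e\cdot v\mu$ (for $e\perp\omega$), $\chi$ and $\psi_\pm(\omega)$ by
$\kappa_\Inc$, $\kappa_\Bou$ and $\kappa_\Wave$ respectively. The minimum $\kappa_0$ of
these three numbers is positive. Finally,
\begin{equation}\label{eq:key}
\sJ\LL=-\sP\sV(1-\sP),\qquad \sJ\sV=\sA\sJ+\sD+\sW\quad\text{with}\quad\sW\sP=0,
\end{equation}
where $\sW:H\to N$ is bounded uniformly in $\omega$.
\end{lem}

\begin{proof}
The functions $v_j\mu$, $|v|^2\mu$ and $\chi$ form an orthogonal basis of $N$, with
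$\|v_j\mu\|^2=E/d$ and $\||v|^2\mu\|^2=KE^2$. Since $\mu$ is radial,
\[
\sA(e\cdot v\mu)=\frac{e\cdot\omega}d\,|v|^2\mu,\qquad
\sA(|v|^2\mu)=KE\,\omega\cdot v\mu,\qquad \sA\chi=0 .
\]
Hence $N_j$ is the eigenspace of $\sA$ for the eigenvalue $jc$, and
$\|\psi_\pm\|=1$.

Complete $\omega$ into an orthonormal basis $(\omega,e_2,\dots,e_d)$ of $\R^d$. By
\ref{L1}, the form $\la\sR\sV\phi,\sV\phi'\ra$ is invariant under the reflections
$e_j\mapsto-e_j$. On $N_0$ it is thus diagonal in the basis $e_j\cdot v\mu$, $\chi$. An
orthogonal change of the variable $v$ identifies the eigenvalues of $\sD$ with
\eqref{eq:coef}; recall that $\psi_-(\omega)=\psi_+(-\omega)$. If $\phi\in N_j$ and
$\la\sR\sV\phi,\sV\phi\ra=0$, then $\sV\phi\in N$. This means that
$(v\cdot\omega-jc)\phi=0$, so $\phi=0$. Hence $\kappa_0>0$.

The first identity in \eqref{eq:key} follows from $\sR\LL=-(1-\sP)$ and $\sM\LL=0$. By
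construction $\sA\sM-\sM\sA=\sP\sV\sR\sV\sP-\sD$. Since $\sJ\sP=\sM$, we get
\[
\sJ\sV\sP=\sP\sV\sR\sV\sP+\sM\sA=\sA\sM+\sD=(\sA\sJ+\sD)\sP,
\]
which is the second identity.
\end{proof}

\subsection{Uniform estimate}
Let $F_0\in H$ and $S\in L^2(0,T;H^\circ)$ with $\sP S=0$. We consider
\begin{equation}\label{eq:mode}
F'=\frac1{\eps^2}\LL_{\eps\xi}F+\frac1\eps S,\quad F(0)=F_0,
\qquad\text{and set}\quad n^2=\|F_0\|^2+\int_0^T\|S\|_\circ^2\,\dd t .
\end{equation}
When $F_0\in\DD$ and $S\in\cC^1_c((0,T);N^\perp)$, Duhamel's formula gives a classical
solution, and we compute with such solutions. These data are dense. Estimate
\eqref{eq:hypo} below therefore defines $F\in\cC_b([0,T);H)$ in general, and all our
inequalities extend to it in their integrated form.

Put $a=\sP F$ and $b=\sJ F$. Applying $\sP$ and $\sJ$ to \eqref{eq:mode} and using
\eqref{eq:key}, we obtain
\begin{equation}\label{eq:ab}
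\begin{aligned}
a'&=-\frac{ik}\eps\big(\sA a+\sP\sV F^\perp\big),\\
b'&=-\frac{ik}\eps\big(\sA b+\sD a+\sW F^\perp\big)-\frac1{\eps^2}\sP\sV F^\perp
+\frac1\eps\sJ S .
\end{aligned}
\end{equation}

\begin{prop}[\ttl{Hypocoercivity}]\label{prop:mode}
With $\nu=\min(k,1)$, we have
\begin{equation}\label{eq:hypo}
\sup_{0\le t<T}\|F(t)\|^2+\int_0^T
\Big(\frac1{\eps^2}\|F^\perp\|_\bullet^2+\nu^2\|\sP F\|^2\Big)\dd t\lesssim n^2 .
\end{equation}
\end{prop}

\begin{proof}
Since $\la S,F\ra=\la S,F^\perp\ra$, inequality \eqref{eq:coer} gives
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\|F\|^2+\frac\lambda{\eps^2}\|F^\perp\|_\bullet^2
\le\frac1\lambda\|S\|_\circ^2 .
\end{equation}
This bounds the first two terms. For the third one we differentiate
$\re\la ib,a\ra$ using \eqref{eq:ab}. The terms containing $\sA$ cancel because $\sA$ is
self-adjoint, and there remains
\[
\frac{\dd}{\dd t}\re\la ib,a\ra
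=\frac k\eps\re\Big(\la\sD a,a\ra+\la\sW F^\perp,a\ra-\la b,\sP\sV F^\perp\ra\Big)
+\frac1\eps\re\Big\la i\sJ S-\frac i\eps\sP\sV F^\perp,a\Big\ra .
\]
We multiply by $\eps\nu^2/k\le1$. Since $\|b\|\lesssim\|a\|+\|F^\perp\|$ and
$\nu\le\min(k,1/\eps)$, Young's inequality yields
\[
\frac{\kappa_0}2\,\nu^2\|a\|^2\le\frac{\eps\nu^2}k\,\frac{\dd}{\dd t}\re\la ib,a\ra
+C\Big(\frac1{\eps^2}\|F^\perp\|^2+\|S\|_\circ^2\Big).
\]
We integrate in time and conclude by \eqref{eq:energy}.
\end{proof}

\subsection{The fluid limit}
Let $\overline F$ be the solution, with values in $N_0$, of
\begin{equation}\label{eq:stokes}
\overline F'+k^2\sD\overline F=-ik\,\Pi_0\sJ S,\qquad\overline F(0)=\Pi_0F_0 .
\end{equation}
Duhamel's formula and the Cauchy-Schwarz inequality give $\|\overline F(t)\|\lesssim n$.

\begin{prop}[\ttl{Convergence of one mode}]\label{prop:limit}
Let $\xi\neq0$, $F_0$ and $S$ be fixed. Then, as $\eps\to0$,
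\[
\sup_{0\le t<T}\Big\|F(t)-\overline F(t)
-\sum_\pm e^{\mp ickt/\eps-\kappa_\Wave k^2t}\,\Pi_{\pm1}F_0
-e^{t\LL/\eps^2}F_0^\perp\Big\|\longrightarrow0 .
\]
\end{prop}

\begin{proof}
\step{1}{The macroscopic part}
By \eqref{eq:ab}, the terms $\sP\sV F^\perp$ cancel in the equation for
$m=a-i\eps kb$:
\[
m'+\Big(\frac{ik}\eps\sA+k^2\sD\Big)m=-ik\,\sJ S-k^2\sW F^\perp-i\eps k^3\sD b .
\]
The operators $\sA$ and $\sD$ commute, so $G(t)=\exp(-ikt\sA/\eps-k^2t\sD)$ has norm at
most $e^{-\kappa_0k^2t}$ on $N$. By \eqref{eq:hypo} we have $\|b(t)\|\lesssim n$ and
$\|F^\perp\|_{L^2_t(H)}\lesssim\eps n$. Duhamel's formula then gives
\[
\sup_{0\le t<T}\Big\|a(t)-G(t)\sP F_0+ik\int_0^tG(t-\tau)\,\sJ S(\tau)\,\dd\tau\Big\|
\lesssim\eps k\,n .
\]
On $N_0$, this says that $\Pi_0F-\overline F\to0$ uniformly in time. On $N_{\pm1}$, it
remains to show that
\[
\int_0^te^{(\mp ick/\eps-\kappa_\Wave k^2)(t-\tau)}\,h(\tau)\,\dd\tau\longrightarrow0
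\]
uniformly in $t$, for every $h\in L^2(0,T)$. The integral is at most
$(2\kappa_0k^2)^{-1/2}\|h\|_{L^2}$. When $h$ is the indicator function of an interval,
it is at most $2\eps/(ck)$. The claim follows by density of step functions.

\step{2}{The microscopic part}
The first equation in \eqref{eq:ab} gives
$\big|\frac{\dd}{\dd t}\|a\|^2\big|\lesssim\frac k\eps\|F^\perp\|\,\|a\|$. Subtracting
$\frac{\dd}{\dd t}\|a\|^2$ from \eqref{eq:energy}, we get
\[
\frac{\dd}{\dd t}\|F^\perp\|^2+\frac\lambda{2\eps^2}\|F^\perp\|^2
\lesssim\|S\|_\circ^2+k^2n^2 .
\]
The right-hand side is a fixed function in $L^1+L^\infty$. Its convolution with
$e^{-\lambda t/2\eps^2}\mathbf 1_{t>0}$ thus tends to zero uniformly. So, for each $R>0$,
\[
\limsup_{\eps\to0}\ \sup_{R\eps^2\le t<T}\big\|F^\perp(t)-e^{t\LL/\eps^2}F_0^\perp\big\|
\le2e^{-\lambda R/4}\|F_0\| .
\]
For $t\le R\eps^2$, the contribution of $S$ to $F(t)$ is
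$\lesssim\|S\|_{L^2(0,R\eps^2;H^\circ)}\to0$ by \eqref{eq:hypo}. Moreover
$e^{\tau\LL_{\eps\xi}}F_0\to e^{\tau\LL}F_0$ uniformly for $\tau=t/\eps^2\le R$, by Lemma
\ref{lem:L4}. Hence $F^\perp(t)-e^{t\LL/\eps^2}F_0^\perp\to0$ uniformly for
$t\le R\eps^2$. We conclude by letting $R\to\infty$.
\end{proof}

\section{The linearized flow in the physical space}\label{sec:phys}

For $f_0\in\HH$ and a source $S$, we define $\Phi^\eps[f_0,S]$ by solving
\eqref{eq:mode} with the data $\widehat f_0(\xi)$ and $\widehat S(\cdot,\xi)$, for almost
every $\xi$. We define $\overline f[f_0,S]$ in the same way from \eqref{eq:stokes}.

\begin{prop}[\ttl{Linear theory}]\label{prop:lin}
We have $\Phi^\eps[f_0,S]\in\mathscr X$ and, for $0<t\le T$,
\begin{equation}\label{eq:Phi}
\Nt\Phi^\eps[f_0,S]\Nt_t\lesssim\|f_0\|_\HH+\|S\|_{L^2(0,t;\HH^\circ)} .
\end{equation}
Moreover, for a fixed source $S$ and as $\eps\to0$,
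\begin{equation}\label{eq:linlim}
\Phi^\eps[f_\ini,S]-\overline f[f_\ini,S]-f^\eps_\disp-f^\eps_\kin\longrightarrow0
\quad\text{in }L^\infty(0,T;\HH).
\end{equation}
\end{prop}

\begin{proof}
Multiply \eqref{eq:hypo}, written on $[0,t)$, by $\la k\ra^{2s}$ and integrate in $\xi$.
Since $k/\la k\ra\le\nu$, this gives \eqref{eq:Phi}. The supremum in Proposition
\ref{prop:limit} is $\lesssim n(\xi)$, and $\la k\ra^sn\in L^2_\xi$. Both the continuity
in time and \eqref{eq:linlim} follow by dominated convergence in $\xi$.
\end{proof}

\begin{lem}[\ttl{The initial layers}]\label{lem:layers}
Properties \eqref{eq:disp} and \eqref{eq:layer} hold, and
$\Nt f^\eps_\disp\Nt_T\lesssim\|f_\ini\|_\HH$. For every $t_*>0$ and every integer
$q\ge0$,
\begin{equation}\label{eq:Wq}
\lim_{\eps\to0}\ \sup_{t\ge t_*}\|f^\eps_\disp(t)\|_{W^{q,\infty}_x(H)}=0 .
\end{equation}
\end{lem}

\begin{proof}
By \ref{L3},
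$\frac{\dd}{\dd t}\|f^\eps_\kin\|_\HH^2+2\lambda\eps^{-2}\|f^\eps_\kin\|^2_{\HH^\bullet}\le0$.
Multiplying by $e^{2\sigma t/\eps^2}$ and integrating gives \eqref{eq:layer}. The bound on
$\Nt f^\eps_\disp\Nt_T$ follows from
$\int_0^\infty k^2e^{-2\kappa_\Wave k^2t}\dd t\lesssim1$.

We claim that, for $\phi\in L^1(\R^d)$,
\begin{equation}\label{eq:wave}
\sup_{x\in\R^d}\Big|\int e^{ix\cdot\xi+i\tau|\xi|}\phi(\xi)\,\dd\xi\Big|\longrightarrow0
\qquad\text{as }|\tau|\to\infty .
\end{equation}
By density we may take $\phi\in\cC_c^\infty(\R^d\setminus\{0\})$. Integrating by parts in
the radial variable, we bound the integral by
$C\int_{\mathbb S^{d-1}}(1+|x\cdot\omega+\tau|)^{-1}\dd\omega$. Let $|\tau|>4$. The set of
those $\omega$ with $|x\cdot\omega+\tau|\le|\tau|^{1/2}$ is empty if $|x|\le|\tau|/2$.
Otherwise it lies in a slab of width $4|\tau|^{-1/2}$. As $d\ge2$, its measure tends to
zero uniformly in $x$, and \eqref{eq:wave} follows.

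We apply \eqref{eq:wave}, with $\tau=\mp ct/\eps$, to the coordinates in $N$ of
$\xi^\gamma e^{-\kappa_\Wave k^2t_*}\Pi_{\pm1}\widehat f_\ini$ for $|\gamma|\le q$. These
functions are integrable. The remaining factor $e^{\kappa_\Wave(t-t_*)\Delta_x}$ is a
contraction on $L^\infty_x$, which proves \eqref{eq:Wq}. Finally,
$\|f^\eps_\disp(t)\|_{L^\infty_x(H)}\lesssim\|f_\ini\|_\HH$, so \eqref{eq:disp} follows by
dominated convergence.
\end{proof}

\section{Bilinear theory}\label{sec:bil}

\begin{lem}[\ttl{Estimates on $\QQ$}]\label{lem:Q}
For $f,g\in\HH^\bullet$,
\begin{align}
\|\QQ(f,g)-\QQ(\sP f,\sP g)\|_{\HH^\circ}
&\lesssim\|f\|_\HH\|g^\perp\|_{\HH^\bullet}+\|f^\perp\|_{\HH^\bullet}\|g\|_\HH,
\label{eq:Qmic}\\
\|\QQ(\sP f,\sP g)\|_{\HH^\circ}&\lesssim[f]\,[g].\label{eq:Qmac}
\end{align}
Consequently, for $f,g\in\mathscr X$, the function $\QQ(f,g)$ is a source and
\begin{equation}\label{eq:Qt}
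\begin{aligned}
\|\QQ(f,g)-\QQ(\sP f,\sP g)\|_{L^2(0,t;\HH^\circ)}&\lesssim\eps\,\Nt f\Nt_t\Nt g\Nt_t,\\
\|\QQ(f,g)\|_{L^2(0,t;\HH^\circ)}&\lesssim\Nt f\Nt_t\Nt g\Nt_t .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
By \ref{B3}, the norm $\|\widehat{\QQ(f,g)}(\xi)\|_\circ$ is controlled by the scalar
convolutions $\|\widehat f\|*\|\widehat g\|_\bullet+\|\widehat f\|_\bullet*\|\widehat g\|$.
Since $\Hs^s_x$ is an algebra,
\[
\|\QQ(f,g)\|_{\HH^\circ}\lesssim\|f\|_\HH\|g\|_{\HH^\bullet}+\|f\|_{\HH^\bullet}\|g\|_\HH .
\]
We apply this to the pairs $(f^\perp,g^\perp)$, $(f^\perp,\sP g)$ and $(\sP f,g^\perp)$. As
$\|\sP f\|_{\HH^\bullet}\lesssim\|f\|_\HH$, we obtain \eqref{eq:Qmic}.

Expanding in a basis of $N$ reduces \eqref{eq:Qmac} to a product of scalar functions
$\phi_1,\phi_2$. From $\la\xi+\xi'\ra^s\lesssim1+|\xi|^s+|\xi'|^s$ we get
\[
\|\phi_1\phi_2\|_{\Hs^s}\lesssim\|\phi_1\|_{L^4}\|\phi_2\|_{L^4}
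+\|k^s\widehat\phi_1\|_{L^2}\|\widehat\phi_2\|_{L^1}
+\|\widehat\phi_1\|_{L^1}\|k^s\widehat\phi_2\|_{L^2}.
\]
Let $\zeta=k^{1/2}\la k\ra^{s-1/2}$. Since $2\le d<2s$, we have $1/\zeta\in L^2(\R^d)$ and
$k^s+k^{d/4}\lesssim\zeta$. Using $\dot\Hs^{d/4}\subset L^4$, we see that each of the three
norms of $\phi_j$ above is
\[
\lesssim\|\zeta\widehat\phi_j\|_{L^2}
\le\|\phi_j\|_{\Hs^s}^{1/2}\|\nabla_x\phi_j\|_{\Hs^{s-1}}^{1/2}.
\]
This proves \eqref{eq:Qmac}. The last assertions follow from \ref{B1} and \eqref{eq:L4t}.
\end{proof}

By assumption $f_\ns\in\mathscr X$, with a norm independent of $\eps$. So
$S_\ns=\QQ(f_\ns,f_\ns)$ is a source.

\begin{lem}[\ttl{Kinetic form of the fluid system}]\label{lem:NS}
We have $\overline f[f_\ini,S_\ns]=f_\ns$.
\end{lem}

\begin{proof}
For $(u,\theta)\in\R^d\times\R$ and $f=u\cdot v\mu+\theta\chi$, we claim that
\begin{equation}\label{eq:flux}
\begin{aligned}
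\la\QQ(f,f),\sR(v_iv_j\mu)\ra
&=\frac Ed\,\vartheta_\Inc\Big(u_iu_j-\frac{|u|^2}d\delta_{ij}\Big),\\
\la\QQ(f,f),\sR(v_i\chi)\ra&=\|\chi\|^2\,\vartheta_\Bou\,\theta u_i .
\end{aligned}
\end{equation}
The left-hand sides are quadratic in $(u,\theta)$, and $O(d)$-equivariant by \ref{L1} and
\ref{B2}. The first one is a symmetric matrix, which is trace-free since
$\sR(|v|^2\mu)=0$. Taking $\Theta=-\mathrm{Id}$ shows that it has no term in $\theta u$. Its
term in $\theta^2$ is an invariant trace-free matrix, hence zero. Its term quadratic in $u$
commutes with the stabilizer of $u$, so it is a fixed multiple of
$u\otimes u-|u|^2\mathrm{Id}/d$. In the second one, $\Theta=-\mathrm{Id}$ leaves only the term
in $\theta u$, and equivariance makes it a multiple of $\theta u$. The two constants are
obtained by taking $(u,\theta)=(\mathbf e_1+\mathbf e_2,0)$ and
$(u,\theta)=(\mathbf e_1,1)$. This proves \eqref{eq:flux}.

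Now $\widehat f_\ns(t,\xi)\in N_0$ because $\xi\cdot\widehat u=0$, and \eqref{eq:data} says
that $\widehat f_\ns(0)=\Pi_0\widehat f_\ini$. Since $\sP S_\ns=0$, we have
$\la\sJ\widehat S_\ns,\phi\ra=\la\widehat S_\ns,\sR\sV\phi\ra$ for $\phi\in N_0$. Test
\eqref{eq:stokes} against $e\cdot v\mu$, with $e\perp\xi$, and against $\chi$. By
\eqref{eq:flux} and Lemma \ref{lem:alg}, the function $\widehat f_\ns$ solves
\eqref{eq:stokes} with the source $\widehat S_\ns$ if and only if
\[
(\partial_t+\kappa_\Inc k^2)\,e\cdot\widehat u
=-i\vartheta_\Inc\sum_{j,l}\xi_je_l\,\widehat{u_ju_l},\qquad
(\partial_t+\kappa_\Bou k^2)\,\widehat\theta=-i\vartheta_\Bou\,\xi\cdot\widehat{\theta u}.
\]
This is \eqref{eq:NSF} after elimination of the pressure.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on, constants may depend on $f_\ini$ and $f_\ns$. Let $F^\eps$ be given by
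\eqref{eq:ansatz}. By Proposition \ref{prop:lin} and Lemma \ref{lem:NS}, there is $M$
independent of $\eps$ such that
\begin{equation}\label{eq:F}
\Nt F^\eps\Nt_T\le M,\qquad F^\eps=f_\ns+f^\eps_\disp+f^\eps_\kin+r^\eps,\qquad
\sup_{0\le t<T}\|r^\eps(t)\|_\HH\longrightarrow0 .
\end{equation}

\subsection{The source term}

\begin{lem}[\ttl{Consistency}]\label{lem:cons}
As $\eps\to0$, we have $\QQ(F^\eps,F^\eps)\to S_\ns$ in $L^2(0,T;\HH^\circ)$.
\end{lem}

\begin{proof}
We drop the superscript $\eps$ and set $h=f_\ns+f_\disp$, so that $\sP F=h+\sP r$. Then
\begin{align*}
\QQ(F,F)-S_\ns={}&\big(\QQ(F,F)-\QQ(\sP F,\sP F)\big)
+\big(\QQ(\sP r,\sP F)+\QQ(h,\sP r)\big)\\
&+\big(\QQ(f_\disp,h)+\QQ(f_\ns,f_\disp)\big).
\end{align*}
The first group is $O(\eps)$ by \eqref{eq:Qt}. The functions $h$, $\sP F$ and thus $\sP r$
are bounded in $\mathscr X$. By \eqref{eq:L4t} and \eqref{eq:F}, $[r]\to0$ in $L^4(0,T)$.
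So the second group tends to zero by \eqref{eq:Qmac}.

Multiplication by a function in $W^{q,\infty}_x$ is bounded on $\Hs^s_x$ for any integer
$q\ge s$. By \eqref{eq:Wq}, the third group therefore tends to zero in $\HH^\circ$ at each
$t>0$. Since the spaces $N_j$ are orthogonal, $[h]$ does not depend on $\eps$, and it
dominates $[f_\ns]$ and $[f_\disp]$. The third group is thus $\lesssim[h]^2\in L^2(0,T)$,
and dominated convergence concludes the proof.
\end{proof}

\subsection{Existence and convergence}
Write \eqref{eq:g} as $g=g_0+\Lambda g+\Gamma(g,g)$. For $\beta>0$, set
\[
w(t)=\exp\Big(\beta\int_0^t[F^\eps]^4\,\dd\tau\Big),\qquad
\Nt g\Nt_*=\sup_{0<t<T}\frac{\Nt g\Nt_t}{w(t)} .
\]
By \eqref{eq:L4t}, $\Nt g\Nt_*\le\Nt g\Nt_T\le e^{\beta M^4}\Nt g\Nt_*$. The Cauchy-Schwarz
inequality and the identity $(w^2)'=2\beta[F^\eps]^4w^2$ give
\[
\int_0^t[F^\eps]^2[g]^2\,\dd\tau
\le\Nt g\Nt_*\Big(\int_0^t[F^\eps]^4w^2\,\dd\tau\Big)^{1/2}\Nt g\Nt_t
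\le\frac{w(t)^2}{\sqrt{2\beta}}\,\Nt g\Nt_*^2 .
\]
Together with \eqref{eq:Phi}, \eqref{eq:Qmac} and \eqref{eq:Qt}, this yields
\[
\Nt\Lambda g\Nt_*\le C\big(\beta^{-1/4}+\eps M\big)\Nt g\Nt_*,
\]
with $C$ independent of $\beta$ and $\eps$. We fix $\beta$ large, so that $\Lambda$ has norm
at most $\frac12$ for small $\eps$. By \eqref{eq:Phi} and \eqref{eq:Qt}, the bilinear map
$\Gamma$ has norm at most some $C_*$ independent of $\eps$. By Lemma \ref{lem:cons},
$\delta_\eps:=4\Nt g_0\Nt_*\to0$.

As soon as $C_*\delta_\eps\le\frac18$, the map $g\mapsto g_0+\Lambda g+\Gamma(g,g)$ sends the
ball $\{\Nt g\Nt_*\le\delta_\eps\}$ of $\mathscr X$ to itself and is $\frac34$-Lipschitz
there. Its fixed point $g^\eps$ satisfies $\Nt g^\eps\Nt_T\to0$. So $f^\eps=F^\eps+g^\eps$
solves \eqref{eq:kin}, and
\begin{equation}\label{eq:bound}
\Nt f^\eps\Nt_T\le M+1
\end{equation}
for small $\eps$. The norms of $H$ and $H^\bullet$ are equivalent on $N$. Hence
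\eqref{eq:bound} implies $f^\eps\in L^2_{\rm loc}([0,T);\HH^\bullet)$, as well as
\eqref{eq:unif} with $\alpha=0$. Part \ttl{(2)} follows from \eqref{eq:F} and Lemma
\ref{lem:layers}, with $f^\eps_\err=r^\eps+g^\eps$.

\subsection{Uniqueness}
Let $\widetilde f$ be another solution in the class of the theorem. The difference
$g=\widetilde f-f^\eps$ satisfies $g=\Psi^\eps[\QQ(\widetilde f,g)+\QQ(g,f^\eps)]$. Let $t_1<T$
be such that $\|g\|_\HH\le1$ on $[0,t_1]$. Both solutions are then bounded by $M+2$ in $\HH$
on this interval. By \eqref{eq:Phi}, \eqref{eq:Qmic} and \eqref{eq:Qmac}, the quantity
$\Nt g\Nt_t$ is finite for $t\le t_1$, and
\[
\Nt g\Nt_t^2\le C\eps^2(M+2)^2\,\Nt g\Nt_t^2
+C\int_0^t\big(\|f^\eps\|^2_{\HH^\bullet}+\|\widetilde f\|^2_{\HH^\bullet}\big)\|g\|_\HH^2\,\dd\tau,
\]
where $C$ does not depend on $\widetilde f$. For small $\eps$ the first term on the right is
absorbed, and Gronwall's lemma gives $g=0$ on $[0,t_1]$. The continuous function
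$\|g\|_\HH$ vanishes at $t=0$ and thus never reaches the value $1$. So $t_1$ is arbitrary
and $g=0$.

\subsection{Low frequencies in dimension two}
Let $d=2$, $0<\alpha<1$ and $f_\ini\in\dot\Hs^{-\alpha}_x(H)$. Write $f=f^\eps$ and
\[
y(t)=\|f(t)\|^2_{\dot\Hs^{-\alpha}_x(H)},\qquad
z(t)=\int_0^t\int_{k\le1}k^{2-2\alpha}\|\sP\widehat f\|^2\,\dd\xi\,\dd\tau .
\]
In view of \eqref{eq:bound}, estimate \eqref{eq:unif} follows once $z$ is bounded uniformly
in $t$ and $\eps$. Multiplying \eqref{eq:hypo} by $k^{-2\alpha}$ and integrating in $\xi$, we get
\[
y(t)+z(t)\lesssim y(0)+\int_0^t\|\QQ(f,f)\|^2_{\dot\Hs^{-\alpha}_x(H^\circ)}\,\dd\tau .
\]
Since $k^{-2\alpha}$ is locally integrable, $L^1_x\cap L^2_x\subset\dot\Hs^{-\alpha}_x$. So
\ref{B3}, the Cauchy-Schwarz inequality in $x$ and Lemma \ref{lem:Q} give
\[
\|\QQ(f,f)-\QQ(\sP f,\sP f)\|_{\dot\Hs^{-\alpha}_x(H^\circ)}
\lesssim\|f\|_\HH\|f^\perp\|_{\HH^\bullet},\qquad
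\|\QQ(\sP f,\sP f)\|_{\dot\Hs^{-\alpha}_x(H^\circ)}\lesssim\|f\|_\HH^2 .
\]
In particular $y$ is locally bounded. The Sobolev embeddings
$L^{2/(1+\alpha)}\subset\dot\Hs^{-\alpha}$ and $\dot\Hs^{(1-\alpha)/2}\subset L^{4/(1+\alpha)}$,
followed by interpolation, give another form of the second estimate:
\[
\|\QQ(\sP f,\sP f)\|_{\dot\Hs^{-\alpha}_x(H^\circ)}
\lesssim\|\sP f\|^2_{\dot\Hs^{(1-\alpha)/2}_x(H)}\le y^{1/2}\,\|\nabla_x\sP f\|_{L^2_x(H)} .
\]
By \eqref{eq:bound}, it follows that
\[
y(t)+z(t)\lesssim1+\int_0^t\|\nabla_x\sP f\|^2_{L^2_x(H)}\,y\,\dd\tau,
\qquad\int_0^T\|\nabla_x\sP f\|^2_{L^2_x(H)}\,\dd\tau\lesssim1 .
\]
Gronwall's lemma gives $y+z\lesssim1$ on $[0,T)$. This completes the proof of Theorem
\ref{thm:main}.\qed

\end{document}
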